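# Kac polynomials and tensor products of Harish-Chandra characters of $\mathrm{GL}_n(\mathbb F_q)$: a proof by row reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(\mathcal X_1,\dots,\mathcal X_k)$ be any tuple of split semisimple characters of $\mathrm{GL}_n(\mathbb F_q)$. Scognamiglio attached to it a star-shaped quiver $Q$, a dimension vector $\alpha$ and a set $V$ of dimension vectors, and proved that
$$\langle \mathcal X_1\otimes\cdots\otimes\mathcal X_k,1\rangle=M_{Q,\alpha,V}(q).$$
The polynomial on the right counts the representations of $Q$ of dimension $\alpha$ whose indecomposable summands over $\overline{\mathbb F}_q$ have dimension in $V$.

We give a short proof of this theorem, for arbitrary Harish-Chandra characters and any number of loops, including the expression of $M_{Q,\alpha,V}$ through Kac polynomials. The central step is to decide when a product of characters of determinants is trivial on the automorphism group of a representation. We do this by row reduction, without describing that group and without Galois descent.

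## 1. Introduction

We give an elementary proof of a theorem which reads multiplicities for $G=\mathrm{GL}_n(\mathbb F_q)$ off the representations of a quiver.

### 1.1. Review of earlier results

Hausel, Letellier and Rodriguez-Villegas [HLR1, Theorem 1.4.1] considered *generic* tuples of split semisimple characters of $G$. They showed that $\langle \mathcal X_1\otimes\cdots\otimes\mathcal X_k,1\rangle$ is then the value at $q$ of a Kac polynomial. Letellier [Le] later expressed the Kac polynomials of an arbitrary quiver as multiplicities for a product of general linear groups.

Scognamiglio [S1] removed the genericity hypothesis, and his theorem is our subject. He notes in the introduction of [S2] that it can also be reached through the more technical theory of Log compatible families developed there. More recently, Nam [N, §1.1] interpreted generic multiplicities for other reductive groups as numbers of orbits on products of flag varieties. To our knowledge, the proof in [S1] is the simplest one available for tuples which need not be generic.

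### 1.2. Kac polynomials and levels

Let $\Gamma$ be a finite quiver with vertex set $J$. Loops are allowed, and all representations are finite-dimensional. For a representation $W$ over a finite extension of $\mathbb F_q$, we write $\overline W$ for its extension of scalars to $\overline{\mathbb F}_q$, and we put
$$\mathcal H_W=\{\dim N \mid N \text{ is an indecomposable direct summand of } \overline W\}\subseteq \mathbb N^J .$$

**Definition 1.2.1** ([S1]). Given $V\subseteq\mathbb N^J$, we say that $W$ has *level at most $V$* if $\mathcal H_W\subseteq V$.

The zero vector plays no role, so we always assume $0\notin V$.

Kac [K] proved that for each $\beta\neq0$ there is a polynomial $a_{\Gamma,\beta}(t)\in\mathbb Z[t]$ with the following property. For every prime power $q$, the number of isomorphism classes of representations $W$ over $\mathbb F_q$ of dimension $\beta$ with $\overline W$ indecomposable is $a_{\Gamma,\beta}(q)$.

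Write $y^\beta=\prod_{v\in J}y_v^{\beta_v}$. We define $M_{\Gamma,\eta,V}(t)$ by the plethystic exponential
$$\sum_{\eta\in\mathbb N^J}M_{\Gamma,\eta,V}(t)\,y^\eta=\operatorname{Exp}\Big(\sum_{\beta\in V}a_{\Gamma,\beta}(t)y^\beta\Big):=\exp\Big(\sum_{\beta\in V}\sum_{r\ge1}a_{\Gamma,\beta}(t^r)\frac{y^{r\beta}}{r}\Big).\tag{1.2.1}$$
Proposition 3.1.1 shows that $M_{\Gamma,\eta,V}$ is the counting polynomial of the representations of dimension $\eta$ and level at most $V$. It is therefore the polynomial of [S1].

### 1.3. From characters to quivers

Fix $g\ge0$, and let $\Lambda$ be the permutation character of $G$ acting by conjugation on $\mathfrak{gl}_n(\mathbb F_q)^g$. For $i=1,\dots,k$, fix a decomposition $n=n_{i,0}+\dots+n_{i,s_i}$ and characters $\gamma_{i,0},\dots,\gamma_{i,s_i}:\mathbb F_q^*\to\mathbb C^*$. A *flag of type $i$* is a chain of subspaces
$$\mathbb F_q^n=E_0\supseteq E_1\supseteq\dots\supseteq E_{s_i+1}=0,\qquad \dim E_j/E_{j+1}=n_{i,j}.$$
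The stabilizer of such a flag maps onto $L_i=\prod_j \mathrm{GL}(E_j/E_{j+1})$, which carries the linear character $\gamma_i=\prod_j\gamma_{i,j}\circ\det$. Inflating $\gamma_i$ to the stabilizer and inducing to $G$ gives the *Harish-Chandra character* $\mathcal X_i=R^G_{L_i}(\gamma_i)$. The split semisimple characters are the irreducible ones among these.

The quiver $Q$ has a central vertex $0$ carrying $g$ loops, and $k$ legs
$$0\longleftarrow[i,1]\longleftarrow[i,2]\longleftarrow\cdots\longleftarrow[i,s_i],\qquad i=1,\dots,k.$$
Let $I$ be its vertex set. Let $(\mathbb N^I)^*$ be the set of vectors which are non-increasing along each leg, starting from $0$. We define $\alpha\in(\mathbb N^I)^*$ and $\sigma\in\operatorname{Hom}(\mathbb F_q^*,\mathbb C^*)^I$ by
$$\alpha_0=n,\qquad\alpha_{[i,j]}=n_{i,j}+\dots+n_{i,s_i},\qquad \sigma_0=\prod_{i=1}^k\gamma_{i,0},\qquad\sigma_{[i,j]}=\gamma_{i,j}\gamma_{i,j-1}^{-1}.$$
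The indexing agrees with that of the flags in [S1, §4.3]. We write $\sigma^\beta=\prod_v\sigma_v^{\beta_v}$.

**Definition 1.3.1** ([S1]). Given $V\subseteq(\mathbb N^I)^*$, the tuple $(\mathcal X_1,\dots,\mathcal X_k)$ has *level $V$* if, for all $0<\beta\le\alpha$,
$$\beta\in V\iff \beta\in(\mathbb N^I)^*\ \text{ and }\ \sigma^\beta=1.$$

The following is the main theorem of [S1] (Theorems 1.3.4 and 4.5.6 there). It makes no assumption on $q$ or on the irreducibility of the $\mathcal X_i$.

**Theorem 1.3.2** (Scognamiglio). *If $(\mathcal X_1,\dots,\mathcal X_k)$ has level $V$, then*
$$\langle\Lambda\otimes\mathcal X_1\otimes\cdots\otimes\mathcal X_k,1\rangle=M_{Q,\alpha,V}(q).$$
*Both sides equal the number of isomorphism classes of representations of $Q$ over $\mathbb F_q$ of dimension $\alpha$ and level at most $V$.*

### 1.4. Comparison with the earlier proof

As in [S1], orthogonality on stabilizers reduces the theorem to a criterion for a certain character $\rho_W$ of $\operatorname{Aut}(W)$ to be trivial. This criterion, Proposition 3.2.2 below, appears in the proof of [S1, Theorem 3.2.2]. There it rests on four inputs:

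- the structure of $\operatorname{End}(W)$ modulo its radical, as a product of matrix algebras over division rings;
- Wedderburn's theorem on finite division rings;
- Kac's description of an indecomposable representation as a sum of Frobenius conjugates;
- a formula for the determinant on the resulting quotient of $\operatorname{Aut}(W)$ [S1, Remark 3.2.1].

Our main contribution is a proof which uses none of these. Row reduction shows that if $\rho_W$ is trivial, with $W$ indecomposable, then so is $\rho_{W^{\oplus r}}$. But $W^{\oplus r}$ is $W\otimes\mathbb F_{q^r}$ regarded over $\mathbb F_q$, and for suitable $r$ any given summand of $\overline W$ is defined there and can simply be rescaled. We never need to know how $\overline W$ decomposes.

Two other parts of [S1] also disappear. We compute directly on flags, as [HLR1, §3.2] does for trivial $\gamma_i$, so no transfer from $\prod_v\mathrm{GL}_{\alpha_v}(\mathbb F_q)$ to $G$ [S1, Lemma 4.5.9] is required. We also recognize (1.2.1) as the zeta function of a permutation, which replaces the Möbius inversion and plethystic logarithms of [S1, Lemma 3.1.10].

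The individual devices are classical. Restriction of scalars is the trick behind the Noether–Deuring theorem [Lam, §19], and row reduction over a noncommutative ring underlies the Dieudonné determinant. The criterion itself is a multiplicative analogue of Crawley-Boevey's lifting criterion [CB, Theorem 3.3], whose proof uses traces where we use determinants. When $V$ contains all nonzero vectors, Proposition 3.1.1 goes back to Kac [K] and Hua [H].

## 2. Preliminaries

### 2.1. Two classical theorems

Apart from the existence of Kac polynomials, the proof of Theorem 1.3.2 quotes only the following results.

**Theorem 2.1.1** (Fitting, Krull–Schmidt; see [Lam, §19]). *Over any field, the non-invertible endomorphisms of an indecomposable representation of $\Gamma$ form a two-sided ideal. Every representation is a direct sum of indecomposable ones, which are unique up to isomorphism and order.*

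Let $F$ be the map raising all entries of a matrix over $\overline{\mathbb F}_q$ to the $q$-th power.

**Theorem 2.1.2** (Lang [La]). *Every element of $\mathrm{GL}_m(\overline{\mathbb F}_q)$ has the form $h^{-1}F(h)$ with $h\in \mathrm{GL}_m(\overline{\mathbb F}_q)$.*

The theorems of Kac and Lang serve only to express the number of representations as a polynomial. The equality between that number and the multiplicity does not depend on them.

### 2.2. Change of field

Let $W$ be a representation over $\mathbb F_q$. A basis of $\mathbb F_{q^r}$ over $\mathbb F_q$ gives an isomorphism
$$W\otimes_{\mathbb F_q}\mathbb F_{q^r}\cong W^{\oplus r}\qquad\text{of representations over }\mathbb F_q.\tag{2.2.1}$$

Applying $F$ to the matrices of a representation defines a permutation of the isomorphism classes over $\overline{\mathbb F}_q$. It preserves dimension vectors and direct sums, and its orbits are finite. The next lemma is standard and is used only in §3.1.

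**Lemma 2.2.1.** *For $r\geq 1$, the map $W\mapsto\overline W$ is a bijection from the isomorphism classes over $\mathbb F_{q^r}$ to the isomorphism classes over $\overline{\mathbb F}_q$ fixed by $F^r$.*

*Proof.* Replacing $q$ by $q^r$, we may take $r=1$. An isomorphism $\overline W\cong\overline{W'}$ has its entries in some $\mathbb F_{q^d}$. Then $W^{\oplus d}\cong W'^{\oplus d}$ by (2.2.1), so $W\cong W'$ by Theorem 2.1.1.

Now let $x$ be a tuple of matrices representing a fixed class of dimension $\beta$. Then $x=u\cdot F(x)$ for a change of bases $u\in\prod_v\mathrm{GL}_{\beta_v}(\overline{\mathbb F}_q)$. Write $u=h^{-1}F(h)$. We get $h\cdot x=F(h\cdot x)$, so $h\cdot x$ has its entries in $\mathbb F_q$. ∎

## 3. Representations of level at most $V$

In this section $\Gamma$ is any finite quiver.

### 3.1. The generating function

**Proposition 3.1.1.** *We have $M_{\Gamma,\eta,V}(t)\in\mathbb Z[t]$. For every $q$, the value $M_{\Gamma,\eta,V}(q)$ is the number of isomorphism classes of representations over $\mathbb F_q$ of dimension $\eta$ and level at most $V$.*

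*Proof.* Write $a_{\Gamma,\beta}(t)=\sum_jc_{\beta,j}t^j$. The series (1.2.1) equals
$$\prod_{\beta\in V}\prod_{j}(1-t^jy^\beta)^{-c_{\beta,j}},\tag{3.1.1}$$
whose coefficients lie in $\mathbb Z[t]$.

Let $\mathcal A_\beta$ be the set of indecomposable classes of dimension $\beta$ over $\overline{\mathbb F}_q$. By Lemma 2.2.1, $F^r$ has exactly $a_{\Gamma,\beta}(q^r)$ fixed points in $\mathcal A_\beta$. In particular, $\mathcal A_\beta$ has finitely many $F$-orbits of each size.

By the same lemma and Theorem 2.1.1, a class over $\mathbb F_q$ of level at most $V$ amounts to a choice of multiplicities, almost all zero, for the $F$-orbits $O\subseteq\mathcal A_\beta$ with $\beta\in V$. The generating function of these classes is therefore
$$\prod_{\beta\in V}\prod_{O\subseteq\mathcal A_\beta}\frac1{1-y^{|O|\beta}}=\exp\Bigg(\sum_{\beta\in V}\sum_{r\ge1}\frac{y^{r\beta}}r\sum_{\substack{O\subseteq\mathcal A_\beta\\ |O|\text{ divides }r}}|O|\Bigg).$$
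The innermost sum is the number of fixed points of $F^r$ in $\mathcal A_\beta$. So this series is (1.2.1) at $t=q$. ∎

### 3.2. Determinants of automorphisms

Fix any $\sigma\in\operatorname{Hom}(\mathbb F_q^*,\mathbb C^*)^J$. For a representation $W$ over $\mathbb F_q$, consider the character
$$\rho_W:\operatorname{Aut}(W)\to\mathbb C^*,\qquad\rho_W(\varphi)=\prod_{v\in J}\sigma_v(\det\varphi_v).$$
Whether it is trivial depends only on the isomorphism class of $W$.

**Lemma 3.2.1.** *If $W$ is indecomposable and $\rho_W=1$, then $\rho_{W^{\oplus r}}=1$ for all $r\ge1$.*

*Proof.* We use induction on $r$. Let $r\ge2$, and write $\varphi\in\operatorname{Aut}(W^{\oplus r})$ as an $r\times r$ matrix over $\operatorname{End}(W)$. Adding a left multiple of one row to another composes $\varphi$ with a unipotent automorphism, so it changes none of the $\det\varphi_v$.

The non-units of $\operatorname{End}(W)$ form an ideal and $\varphi^{-1}\varphi=1$, so the first column of $\varphi$ contains a unit. If the top entry of this column is not a unit, we make it one by adding to the first row a row which starts with a unit. We then use the top entry to clear the rest of the column. The matrix becomes
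$$\begin{pmatrix}u&*\\0&\varphi'\end{pmatrix},\qquad u\in\operatorname{End}(W),\quad\varphi'\in\operatorname{End}(W^{\oplus(r-1)}).$$
Thus $\det\varphi_v=\det u_v\det\varphi'_v$ for all $v$. It follows that $u$ and $\varphi'$ are automorphisms, and that $\rho_{W^{\oplus r}}(\varphi)=\rho_W(u)\,\rho_{W^{\oplus(r-1)}}(\varphi')=1$. ∎

**Proposition 3.2.2.** *For any $W$, the character $\rho_W$ is trivial if and only if $\sigma^\beta=1$ for every $\beta\in\mathcal H_W$.*

*Proof.* Suppose that $\rho_W=1$. Automorphisms of a direct summand $W'$ extend to $W$ by the identity, so $\rho_{W'}=1$. Moreover $\mathcal H_{W'\oplus W''}=\mathcal H_{W'}\cup\mathcal H_{W''}$ by Theorem 2.1.1. We may thus assume that $W$ is indecomposable.

Let $\beta\in\mathcal H_W$, and let $e\in\operatorname{End}(\overline W)$ be a projector onto a summand of dimension $\beta$. In bases of the spaces $W_v$, the entries of $e$ lie in some $\mathbb F_{q^r}$. For $z\in\mathbb F_{q^r}^*$, put
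$$\varphi=ze+(1-e)\in\operatorname{Aut}(W\otimes\mathbb F_{q^r}).$$
The map $\varphi_v$ is the direct sum of an identity map and of $\beta_v$ copies of multiplication by $z$ on $\mathbb F_{q^r}$. Its determinant *over $\mathbb F_q$* is therefore $\mathrm{Nm}(z)^{\beta_v}$, where $\mathrm{Nm}:\mathbb F_{q^r}^*\to\mathbb F_q^*$ is the norm. Regard $\varphi$ as an automorphism of $W^{\oplus r}$ through (2.2.1). Lemma 3.2.1 gives
$$1=\rho_{W^{\oplus r}}(\varphi)=\sigma^\beta(\mathrm{Nm}(z)).$$
The norm $z\mapsto z^{(q^r-1)/(q-1)}$ is onto, so $\sigma^\beta=1$.

Conversely, suppose that $\sigma^\beta=1$ for all $\beta\in\mathcal H_W$, and let $\varphi\in\operatorname{Aut}(W)$. Since $\varphi$ commutes with the arrows, its generalized eigenspaces give a decomposition of representations $\overline W=\bigoplus_\lambda N_\lambda$. Each $\dim N_\lambda$ is a sum of elements of $\mathcal H_W$, so $\sigma^{\dim N_\lambda}=1$.

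The characteristic polynomials of the $\varphi_v$ have coefficients in $\mathbb F_q$. Hence $\dim N_\lambda$ depends only on the orbit $O$ of $\lambda$ under $\lambda\mapsto\lambda^q$, and we denote it by $\beta(O)$. With $z_O=\prod_{\lambda\in O}\lambda\in\mathbb F_q^*$, we have $\det\varphi_v=\prod_Oz_O^{\beta(O)_v}$. Therefore
$$\rho_W(\varphi)=\prod_O\sigma^{\beta(O)}(z_O)=1.\qquad∎$$

## 4. Tensor products of Harish-Chandra characters

We return to the data $Q,\alpha,\sigma$ of §1.3.

### 4.1. Representations with injective legs

We say that a representation of $Q$ has *injective legs* if all its maps along the legs are injective. The following is essentially [HLR1, Lemma 3.2.1], and we include the argument.

**Lemma 4.1.1.** *A representation $W$ of $Q$ over $\mathbb F_q$ has injective legs if and only if $\mathcal H_W\subseteq(\mathbb N^I)^*$.*

*Proof.* The representation $W$ has injective legs exactly when every indecomposable summand $N$ of $\overline W$ does. If $N$ has injective legs, then clearly $\dim N\in(\mathbb N^I)^*$.

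Conversely, let $N$ be indecomposable with $\dim N\in(\mathbb N^I)^*$, so that $N_0\ne0$. Fix a leg, with maps $f_j:N_j\to N_{j-1}$, and let $Z_j$ be the kernel of the composite $N_j\to N_0$. Then $Z_0=0$ and $Z_j=f_j^{-1}(Z_{j-1})$. If $C_j$ is a complement of $Z_j$, we thus have $f_j(C_j)\cap Z_{j-1}=0$. Working inwards from the end of the leg, we can therefore choose complements $C_j$ such that $f_j(C_j)\subseteq C_{j-1}$.

Put $Z=0$ and $C=N$ on the other legs. Then $N=Z\oplus C$ as representations, and $C_0=N_0\neq0$. Hence $Z=0$, and the $f_j$ are injective. ∎

### 4.2. Proof of the main result

*Proof of Theorem 1.3.2.* Let $Y$ be the set of tuples $x$ consisting of $g$ matrices in $\mathfrak{gl}_n(\mathbb F_q)$ and one flag $E_{i,\bullet}$ of each type $i=1,\dots,k$. The group $G$ acts on $Y$. A tuple $x$ defines a representation $W(x)$ of $Q$, with $\mathbb F_q^n$ at $0$, the matrices on the loops, $E_{i,j}$ at $[i,j]$, and inclusions along the legs.

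Every representation of dimension $\alpha$ with injective legs is isomorphic to some $W(x)$: choose a basis of the central space and replace the other spaces by their images in it. An isomorphism $W(x)\to W(x')$ is the same thing as an element $h\in G$ with $hx=x'$. So the orbits of $G$ on $Y$ are the isomorphism classes of these representations, and the stabilizer $G_x$ is $\operatorname{Aut}(W(x))$.

The formula for an induced character gives
$$\mathcal X_i(h)=\sum_{E_\bullet}\ \prod_{j=0}^{s_i}\gamma_{i,j}\left(\frac{\det h|_{E_j}}{\det h|_{E_{j+1}}}\right)=\sum_{E_\bullet}\gamma_{i,0}(\det h)\prod_{j=1}^{s_i}\sigma_{[i,j]}(\det h|_{E_j}),$$
where $E_\bullet$ runs over the $h$-stable flags of type $i$. Also, $\Lambda(h)$ is the number of $g$-tuples of matrices fixed by $h$. Multiplying these expressions, we find
$$\Lambda(h)\,\mathcal X_1(h)\cdots\mathcal X_k(h)=\sum_{x\in Y,\ hx=x}\rho_{W(x)}(h).$$
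We now average over $h$:
$$\langle\Lambda\otimes\mathcal X_1\otimes\cdots\otimes\mathcal X_k,1\rangle=\frac1{|G|}\sum_{x\in Y}\sum_{h\in G_x}\rho_{W(x)}(h)=\sum_{x\in Y,\ \rho_{W(x)}=1}\frac{|G_x|}{|G|}.$$
Each orbit occurring in the last sum contributes $1$. The multiplicity is thus the number of classes $W$ of dimension $\alpha$ which have injective legs and satisfy $\rho_W=1$.

By Lemma 4.1.1 and Proposition 3.2.2, these two conditions say that every $\beta\in\mathcal H_W$ lies in $(\mathbb N^I)^*$ and satisfies $\sigma^\beta=1$. Since $0<\beta\le\alpha$ for all $\beta\in\mathcal H_W$, Definition 1.3.1 turns this into $\mathcal H_W\subseteq V$. By Proposition 3.1.1, the number of such classes is $M_{Q,\alpha,V}(q)$. ∎

### 4.3. Non-vanishing and an example

**Remark 4.3.1.** The consequences drawn in [S1] can be read from the product (3.1.1), using the same two deeper results as there: all $c_{\beta,j}$ are non-negative [HLR2], and $a_{Q,\beta}\ne0$ exactly when $\beta$ is a positive root of $Q$ [K]. The product then consists of geometric series, so $M_{Q,\alpha,V}(t)$ has non-negative coefficients. As there is no cancellation, the multiplicity is nonzero if and only if $\alpha$ is a sum of positive roots lying in $V$.

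**Example 4.3.2.** Take $g=k=1$ and $\mathcal X_1=\gamma\circ\det$, with $\gamma$ of order $m$. Then $Q$ is the Jordan quiver, $a_{Q,\beta}(t)=t$ for all $\beta\ge1$, and we may take $V=\{m,2m,\dots\}$. The multiplicity $\langle\Lambda\otimes\mathcal X_1,1\rangle$ counts the conjugacy classes in $\mathfrak{gl}_n(\mathbb F_q)$ whose Jordan blocks over $\overline{\mathbb F}_q$ all have size divisible by $m$. It is the coefficient of $y^n$ in $\prod_{j\ge1}(1-qy^{mj})^{-1}$.

For $n=m=2$ this coefficient is $q$, which can be checked by hand. The centralizer of a Jordan block of size $2$ has only square determinants, and there are $q$ such classes. For every other class, the determinant maps the centralizer onto $\mathbb F_q^*$.
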